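\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textheight=8.75in, textwidth=6.85in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CT}{\operatorname{CT}}
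\newcommand{\ord}{\operatorname{ord}}

\title[Hecke traces and the divided beta family]{Hecke traces, level raising and the divided beta family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $1$-line of the Adams--Novikov spectral sequence is dual to the quotient of $\Z_p$ by the numbers $\ell^w-1$. We prove the analogue at height two, for every prime $p\ge5$ and every weight $w\neq0$. The divided beta family is dual to the quotient of a lattice of level one modular forms by differences of traces from level $\ell$. Neither the Hasse invariant nor a congruence enters the definition of this quotient. For positive stems, the key fact is that any $q$-series satisfying Behrens' congruences is automatically a $p$-adic modular form. For negative stems, we measure the failure of Ihara's lemma in every weight. The cokernel of the two trace maps on cusp forms does not depend on $\ell$, and it is a twisted divided beta family. This yields an exact formula for the order of the congruence module between old and new forms at every $p\ge5$ other than $\ell$, including Eisenstein primes and primes smaller than the weight.
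\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

The first line of the Adams--Novikov spectral sequence (ANSS) has a purely arithmetic description. At an odd prime $p$, and in internal degree $2w>0$, it is the Pontryagin dual of
\begin{equation}\label{eq:adams}
\Z_p\Big/\sum_{\ell\neq p}(\ell^w-1)\Z_p ,
\end{equation}
where $\ell$ runs over the primes. This is the source of the Bernoulli denominators in the image of $J$ \cite{Adams}. The second line was computed by Miller, Ravenel and Wilson \cite{MRW}. It is generated by the divided beta family $\beta_{i/j,m}$, whose indices obey intricate conditions involving the numbers
\[
a_0:=1,\qquad a_n:=p^n+p^{n-1}-1\quad(n\ge1).
\]

Behrens \cite{BehrensCong} set out to describe the second line in arithmetic terms as well. For $p\ge5$ he matched $\beta_{i/j,m}$ with a modular form $f$ for which $f(q^\ell)-f(q)$ is congruent modulo $p^m$ to a form of lower weight, for every prime $\ell\ne p$. Behrens and Laures \cite{BehrensLaures} related these forms to the $f$-invariant. Larson \cite{Larson} computed many of them, and Ono \cite{Ono} proved Larson's conjecture that $\beta_{i/j}$ is represented by a power of $\Delta$ exactly when $j\le p^{\nu(i)}$. Here $\nu$ is the $p$-adic valuation. In all of this work one starts from a modular form of an auxiliary higher weight and divides by the Hasse invariant. We give a direct counterpart of \eqref{eq:adams}, and we show that the beta family answers a classical question about congruences between modular forms.

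Throughout, $p\ge5$ and $\ell\neq p$ are primes, and weights are even. We write $M_k(N)$, $S_k(N)$ and $M_k^!(N)$ for the holomorphic, cuspidal and weakly holomorphic forms of weight $k$ on $\Gamma_0(N)$ with coefficients in $\Z_p$. Let $g|W_\ell:=\ell^{k/2}(\ell\tau)^{-k}g(-1/\ell\tau)$ be the Atkin--Lehner involution. The two trace maps from level $\ell$ to level one are
\[
\Tr g:=g+\ell^{1-k/2}\,U_\ell(g|W_\ell),\qquad \Tr' g:=U_\ell\, g+\ell^{k/2-1}\,g|W_\ell .
\]
Put $\cM_k(N):=S_k(N)$ if $k\ge4$, and $\cM_k(N):=M_k^!(N)$ if $k\le0$. Our analogue of \eqref{eq:adams} is
\[
\cD_k:=\cM_k(1)\Big/\sum_{\ell\ne p}(\Tr-\Tr')\,\cM_k(\ell).
\]
We write $L_2S$ for the $E(2)$-local sphere, and $(-)^\vee$ for the Pontryagin dual.

\begin{theorem}\label{thm:main}
Let $p\ge5$, let $k\ne2$ be even, and put $w=2-k$. Then the following are true.
\begin{enumerate}
\item[(i)] The group $\cD_k$ is finite, and $\cD_k^\vee$ is isomorphic to the group $E_2^{2,2w}$ in the ANSS for $L_2S$. It is zero unless $(p-1)\mid w$, and in that case
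\[
\cD_k^\vee\ \cong\ \pi_{2w-2}\,L_2S .
\]
\item[(ii)] We have that
\[
\cD_k\ \cong\ \bigoplus_{(i,j)}\Z/p^{\,e(i,j)+1}.
\]
The sum is over the pairs of integers with $i\ne0$, $\,1\le j\le a_{\nu(i)}$ and $w=(p^2-1)i-(p-1)j$. The number $e(i,j)$ is the largest $e\le\nu(i)$ for which $p^e\mid j$ and $j\le a_{\nu(i)-e}$.
\item[(iii)] If $k\ge4$, then any one prime $\ell$ that generates $\Z_p^\times$ topologically suffices to define $\cD_k$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k\le0$, the group in (i) contains the $2$-line $\Ext^{2,2w}_{BP_*BP}(BP_*,BP_*)$ of the sphere itself. They differ only by the classes with $i=p^n$ and $j>p^n$, which also occur in Behrens' theorem (see \cite[\S3]{BehrensLaures}). The duality is explicit. The class with Behrens form $f$ and order $p^m$ acts by
\[
h\ \longmapsto\ \CT\bigl(h\,f\,E_{p-1}^{-j}\bigr)\pmod{p^m},
\]
where $\CT$ denotes the constant term of a $q$-series.
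\end{remark}

For $k\le0$, Theorem~\ref{thm:main} rests on a rigidity statement. It says that the modularity assumed in Behrens' theorem is a consequence of the congruences.

\begin{theorem}[Automatic modularity]\label{thm:auto}
Let $w\ge2$, and let $F\in(\Q_p/\Z_p)[[q]]$ be any power series. Suppose that for every prime $\ell\ne p$ there is a $g\in M_w(\ell)\otimes\Q_p/\Z_p$ with
\[
g=F(q^\ell)-F(q)\qquad\text{and}\qquad g|W_\ell=\ell^{-w/2}F(q)-\ell^{w/2}F(q^\ell).
\]
Then $F=f/(p^mE_{p-1}^{\,j})$ for some $m,j\ge0$ and some $f\in M_{w+j(p-1)}(1)$.
\end{theorem}

For $k\ge4$, we prove more than Theorem~\ref{thm:main}. Define
\[
C_k(\ell):=\operatorname{coker}\Bigl(S_k(\ell)\xrightarrow{\ (\Tr,\,\Tr')\ }S_k(1)\oplus S_k(1)\Bigr).
\]
The vanishing of such a cokernel is the form of Ihara's lemma that is used to raise the level. Ribet \cite{Ribet} proved the cohomological version in weight two. Diamond \cite{Diamond} and Diamond--Taylor \cite{DiamondTaylor} treated higher weights, for primes that are large compared with the weight.

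\begin{theorem}[The defect in Ihara's lemma]\label{thm:ihara}
Let $p\ge5$ and $k\ge4$. Up to isomorphism, the finite group $C_k:=C_k(\ell)$ does not depend on the prime $\ell\ne p$. Its dual is the group \eqref{eq:Ck} of polar parts on the supersingular disc that are invariant under the norm one Morava stabilizer group, taken modulo the alpha family. The minimal number of generators of $C_k$ is
\[
\#\bigl\{(i,j)\ :\ i\ge1,\ \ 1\le j\le a_{\nu(i)},\ \ k-2=(p+1)i+(p-1)j\bigr\}.
\]
\end{theorem}

Let $\Omega_k(\ell):=S_k(\ell)/(S_k(\ell)^{\mathrm{old}}\oplus S_k(\ell)^{\mathrm{new}})$ be the congruence module, where the two summands are the lattices of all integral old forms and all integral new forms.

\begin{corollary}[Level raising]\label{cor:raising}
For all $p\ge5$, $k\ge4$ and $\ell\ne p$, the $p$-part of
\[
\det\bigl(T_\ell^2-\ell^{k-2}(\ell+1)^2\ \big|\ S_k(1)\bigr)
\]
equals $\#\Omega_k(\ell)\cdot\#C_k$. In particular, it equals $\#\Omega_k(\ell)$ if and only if there is no pair $(i,j)$ as in Theorem~\ref{thm:ihara}. This is always the case when $2p>k-2$.
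\end{corollary}

Thus the powers of $p$ in this determinant that are not explained by congruences with newforms are the same for every $\ell$, and they are governed by the beta family.

\begin{remark}
We do not treat $p=2$ or $3$, and we do not decide which beta elements survive in the ANSS of the unlocalized sphere. We give the orders of all cyclic summands of $\cD_k$. For the larger group $C_k$ we give a local description and the number of summands, but no closed formula for their orders.
\end{remark}

\subsection*{Overview of the proofs}
Serre duality turns each cokernel of traces into a kernel of degeneracy maps. On polar parts at the supersingular points, that kernel is a group of invariants of the Morava stabilizer group. This follows from strong approximation, as in \cite{BehrensCong,BehrensLawson}. The difficulty is to show that the ordinary locus contributes nothing further, although its space of level $\ell$ forms modulo old forms is infinite dimensional.

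The central step is Proposition~\ref{prop:key}. It says that an ordinary class whose polar part is a \emph{continuous} cocycle must come from the Eisenstein series $E_{p-1}$. Multiplication by the Hasse invariant moves any such class into the weights $-(p-2)\le w\le0$. In that range two vanishing theorems meet. One is local, and follows from the calculations of Miller--Ravenel--Wilson and Shimomura. The other is global, and follows from Ribet's theorem applied to the Igusa curve. To apply the proposition we need continuity. For $k\ge4$ it holds because the cocycles that arise are Bocksteins. For $k\le0$ it follows from Margulis' theorem on normal subgroups of quaternion groups.

Section~\ref{sec:forms} sets up the duality, Section~\ref{sec:disc} contains the local calculation, and Section~\ref{sec:igusa} contains the global one. Section~\ref{sec:proof} combines them to prove the theorems, and Section~\ref{sec:examples} checks them in low weights.

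\section{Modular forms and their polar parts}\label{sec:forms}

In this section we translate the theorems into statements about degeneracy maps. Let $\F:=\overline{\F}_p$ and $\W:=W(\F)$, and put $\T:=\W[1/p]/\W$. We extend scalars to $\W$, which is faithfully flat over $\Z_p$. The letter $R$ denotes either $\F$ or $\T$, and $\doteq$ denotes equality up to a unit.

\subsection{Five spaces}
For $N\in\{1,\ell\}$, let $X_0(N)$ be the compactified moduli stack over $\W$, with its Hodge bundle $\omega$ \cite{DR,KM}. Its stabilizers have order prime to $p$. Let $A:=E_{p-1}\bmod p$ be the Hasse invariant. It has simple zeros at the supersingular points, and its expansion at each cusp is $1$. We attach the following spaces to the sheaf $\omega^w\otimes R$ on $X_0(N)$.
\begin{itemize}
\item $M_w(N,R)$ and $H_w(N,R)$ are its zeroth and first cohomology groups.
\item $O_w(N,R)$ is its space of sections away from the supersingular points.
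\item $P_w(N,R)$ is its space of polar parts at the supersingular points.
\item $Q_w(N,R)$ is its space of formal expansions at the cusps.
\end{itemize}
Since the ordinary locus is cohomologically affine, there is an exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow M_w\longrightarrow O_w\longrightarrow P_w\longrightarrow H_w\longrightarrow0 .
\end{equation}
We have $M_w=0$ for $w<0$, and $H_w=0$ for $w\ge2$. The map $O_w\to Q_w$ is injective by the $q$-expansion principle, and multiplication by $A$ is a bijection $O_w(N,\F)\to O_{w+p-1}(N,\F)$.

\subsection{The degeneracy complex}
Define $\pi_1,\pi_2\colon X_0(\ell)\to X_0(1)$ by $\pi_1(E,C)=E$ and $\pi_2(E,C)=E/C$. We identify $\pi_2^*\omega$ with $\pi_1^*\omega$ by means of the isogeny $E\to E/C$. If $Z$ is any of the five spaces, put
\[
d\colon Z(1)\oplus Z(1)\longrightarrow Z(\ell),\qquad d(a,b):=\pi_1^*a-\pi_2^*b,
\]
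and let $\cH^0(Z)$ and $\cH^1(Z)$ be the kernel and the cokernel of $d$. We record an element $g\in Q_w(\ell,R)$ as the pair of series $(g,\ \ell^{-w/2}g|W_\ell)$. In these coordinates,
\begin{equation}\label{eq:d}
d(a,b)=\bigl(a(q)-\ell^w\,b(q^\ell),\ \ a(q^\ell)-b(q)\bigr).
\end{equation}
Since $\pi_1^*A=\pi_2^*A$, multiplication by $A$ commutes with $d$. For $Z=O$ and $Z=P$, the sequence $0\to\F\to\T\xrightarrow{p}\T\to0$ gives a long exact sequence, with Bockstein
\[
\delta\colon\cH^0(Z(\T))\longrightarrow\cH^1(Z(\F)).
\]

The Eisenstein series $E_{p-1}$ supplies one class in each degree. If $w\neq0$ and $(p-1)\mid w$, put
\[
\alpha_w:=E_{p-1}^{\,w/(p-1)}\big/p^{\nu(w)+1}\in O_w(1,\T).
\]
We identify it with the pair $(\alpha_w,\alpha_w)$. Define $\eta\in O_0(\ell,\F)$ by
\[
\pi_2^*E_{p-1}\equiv(1+p\eta)\,\pi_1^*E_{p-1}\pmod{p^2}.
\]

\begin{lemma}\label{lem:constants}
The following are true.
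\begin{enumerate}
\item[(a)] If $(a,b)\in\cH^0(Q_w(R))$, then $a=b$ is a constant that is killed by $\ell^w-1$.
\item[(b)] If $(p-1)\nmid w$, then $\cH^0(O_w(R))=0$. Otherwise $\cH^0(O_w(\F))$ is spanned by $A^{w/(p-1)}$, and for $w\ne0$ the module $\cH^0(O_w(\T))$ is generated by $\alpha_w$.
\item[(c)] We have $\delta(\alpha_w)\doteq A^{w/(p-1)}\eta$. The constant terms of $\eta$ at the two cusps are $(\ell^{p-1}-1)/p$ and $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:d}, we have $b(q)=a(q^\ell)$ and $a(q)=\ell^wa(q^{\ell^2})$.

(b) A constant of order $p^m>1$ is the expansion of an ordinary form of weight $w$ if and only if $(p-1)p^{m-1}\mid w$ \cite[\S4.4]{Katz}. Now apply (a).

(c) If $j=j'p^{e}$ with $p\nmid j'$, then $(1+p\eta)^j\equiv1+j'p^{e+1}\eta\pmod{p^{e+2}}$. This gives the first claim. The second follows from \eqref{eq:d}.
\end{proof}

\subsection{Duality}
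The next lemma converts traces into pullbacks.

\begin{lemma}\label{lem:duality}
Let $w=2-k$. Put $Z:=H_w(\T)$ if $k\ge4$, and $Z:=Q_w(\T)/M_w(\T)$ if $k\le0$. Then $\Hom(\cM_k(N),\T)=Z(N)$, and the following are true.
\begin{enumerate}
\item[(a)] For $k\ge4$, we have $\Hom(C_k(\ell),\T)\cong\cH^0(Z)$.
\item[(b)] An element $a\in Z(1)$ vanishes on $(\Tr-\Tr')\cM_k(\ell)$ if and only if $d(a,a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the divisor of cusps, so that $\Omega^1\cong\omega^2(-C)$. Serre duality gives
\[
\Hom\bigl(H^0(\omega^k(nC)),\T\bigr)=H^1\bigl(\omega^w(-(n+1)C)\otimes\T\bigr).
\]
For $k\ge4$, take $n=-1$. For $k\le0$, pass to the limit over $n$ and use $H_w=0$. The pairing is then the sum of the constant terms at the cusps.

The adjoint of $\Tr$ is $\pi_1^*$, and the pairing is invariant under $W_\ell$. Since $\Tr'g=\ell^{-w/2}\Tr(g|W_\ell)$ and $(\pi_1^*a)|W_\ell=\ell^{-w/2}\pi_2^*a$, the adjoint of $\Tr'$ is $\ell^{-w}\pi_2^*$. This proves (a). For (b), applying $W_\ell$ turns the equation $\pi_1^*a=\ell^{-w}\pi_2^*a$ into $\pi_2^*a=\pi_1^*a$, and conversely.
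\end{proof}

\section{The supersingular disc}\label{sec:disc}

Here we compute the complex of polar parts. The first subsection is standard, and the second extracts a vanishing statement from known calculations in homotopy theory.

\subsection{The tree}
Fix a supersingular curve $E_0/\F$. Its endomorphism ring $B$ is a maximal order in the quaternion algebra $D$ over $\Q$ that is ramified at $p$ and $\infty$. The Morava stabilizer group is $G:=(B\otimes\Z_p)^\times$, and we let $G^1$ be the kernel of the reduced norm $\Nrd\colon G\to\Z_p^\times$. The group $G$ acts on the deformation ring $\W[[u_1]]$ of $E_0$ and on its line bundle $\omega$. The Hasse invariant restricts to a unit multiple of $v_1$.

Let $N_w(R)$ be the discrete $G$-module of polar parts of $\omega^w\otimes R$ on this disc. In terms of Morava $E$-theory, $N_w(\T)$ is the degree $2w$ part of $E_*/(p^\infty,v_1^\infty)$. Put
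\[
\Gamma:=\{\gamma\in B[1/\ell]:\Nrd\gamma=1\}.
\]
This group is dense in $G^1$, by strong approximation (see \cite{BehrensLawson}).

\begin{lemma}[{cf.\ \cite{BehrensBuildings}}]\label{lem:tree}
There are natural isomorphisms $\cH^s(P_w(R))\cong H^s(\Gamma,N_w(R))$. In particular, $\cH^0(P_w(R))=N_w(R)^{G^1}$. Write $(a(n),b(n))$ for the pair attached to $n\in N_w(R)^{G^1}$. Then $a$ is injective, and there is a $\gamma_\ell\in G$ of reduced norm $\ell^{\pm1}$ such that $b(n)=a(\gamma_\ell n)$ for all $n$.
\end{lemma}

\begin{proof}
The vertices of the Bruhat--Tits tree at $\ell$ are the isomorphism classes of pairs $(E,\varphi)$, where $\varphi\colon E_0\to E$ is an $\ell$-power quasi-isogeny of degree $1$ or $\ell$. The edges are the $\ell$-isogenies from vertices of degree $1$ to vertices of degree $\ell$. By strong approximation, the $\Gamma$-orbits on either kind of vertex are the supersingular points of $X_0(1)$, and the orbits on edges are the supersingular points of $X_0(\ell)$. The stabilizers are the automorphism groups, which have order prime to $p$.

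By the Serre--Tate theorem, $\varphi$ identifies the polar parts at $E$ with $N_w(R)$. Hence $d$ is the complex of $\Gamma$-equivariant cochains on the tree with values in $N_w(R)$, and it computes $H^*(\Gamma,N_w(R))$. An invariant $n$ gives the constant function on vertices. Composition with an element of $B[1/\ell]$ of norm $\ell$ carries the vertices of degree $1$ to those of degree $\ell$, which gives the last claim.
\end{proof}

We call a class in $\cH^1(P_w(\F))$ \emph{continuous} if it is the restriction to $\Gamma$ of a class in the continuous cohomology group $H^1(G^1,N_w(\F))$. Multiplication by $A$ preserves continuous classes. Every Bockstein $\delta(n)$ is continuous, because $n$ is invariant under $G^1$.

\subsection{The Bockstein spectral sequence}
We recall the $v_1$-Bockstein spectral sequence for $H^*(G,\omega^*/p)$. Apart from an exterior factor $\Lambda(\zeta)$, its first page has basis $v_2^m$ in degree $0$, and basis $v_2^mh_0$, $v_2^mh_1$ in degree $1$, where $m\in\Z$. We normalize $h_0$ and $h_1$ to have weights $p-1$ and $-(p-1)$. For $m\ne0$, write $m=sp^n$ with $p\nmid s$, and put
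\[
A_n:=(p+1)(p^n-1)/(p-1).
\]
The following facts are due to Miller--Ravenel--Wilson \cite[\S5]{MRW} in degree $0$, and to Shimomura \cite{Shimomura} in degree $1$. See \cite{BehrensRevisited} for an account.
\begin{enumerate}
\item[(B1)] The classes $1$ and $h_0$ are permanent cycles, and they are not boundaries.
\item[(B2)] For $m\neq0$, the class $v_2^m$ supports a differential of length $a_n$.
\item[(B3)] For $m\ne0$, the class $v_2^mh_0$ supports a differential of length $A_n+2$ if $s\not\equiv-1\pmod p$, and of length $p^{n+2}-p^n+A_n+2$ if $s\equiv-1\pmod{p^2}$. Otherwise it is a boundary.
\item[(B4)] The class $v_2^mh_1$ supports a differential of length $p-1$ if $p\mid m$. Otherwise it is a boundary.
\end{enumerate}

\begin{proposition}\label{prop:local}
The following are true.
\begin{enumerate}
\item[(a)] The dimension of $N_w(\F)^{G^1}$ is the number of pairs $(i,j)$ with $w=(p+1)i-(p-1)j$ and $j\ge1$, such that $i=0$ or $j\le a_{\nu(i)}$. If $w\le0$, then every such pair has $i\le0$. In particular, $N_0(\F)^{G^1}=0$.
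\item[(b)] If $-(p-2)\le w<0$, then $H^1(G^1,N_w(\F))=0$. The space $H^1(G^1,N_0(\F))$ is one dimensional, and it is spanned by $h_0/v_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first pass from $G$ to $G^1$. We have $G=G'\times(1+p\Z_p)$, where $G':=\Nrd^{-1}(\mu_{p-1})$. The second factor acts trivially modulo $p$, and it accounts for $\Lambda(\zeta)$. Modulo $(p,v_1^{p^t})$, the equivariant line bundle $\omega^{(p+1)p^t}$ is the trivial bundle twisted by a character that generates the dual of $G'/G^1\cong\F_p^\times$. Therefore, for $J\le p^t$ we have
\[
H^*\bigl(G^1,\omega^w/(p,v_1^J)\bigr)\ \cong\ \bigoplus_{c=0}^{p-2}H^*\bigl(G',\omega^{w+c(p+1)p^t}/(p,v_1^J)\bigr).
\]
It follows that the spectral sequence for $G^1$ has basis $y^i$, $y^ih_0$, $y^ih_1$ in degrees $0$ and $1$, where $i\in\Z$ and $y$ has weight $p+1$. Through page $p^t$, the class $y^i$ behaves like $v_2^m$, where $(p-1)m=i+cp^t$. Letting $t\to\infty$, we see that (B1)--(B4) hold for $G^1$ with $m=i/(p-1)\in\Z_{(p)}$.

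Now filter $N_w(\F)$ by the order of the pole. Its cohomology has a basis with leading terms $x/v_1^j$. Here $x$ is a basis element that is not a boundary, and $j\ge1$ is at most the length of the differential on $x$, with no bound if $x$ is a permanent cycle. This gives the count in (a). If $i>0$, then $(p+1)i>(p-1)a_{\nu(i)}$, and so $w>0$.

For (b), suppose that $x/v_1^j$ has degree $1$ and weight $w\in[-(p-2),0]$. Then $x$ has positive weight. If $x=y^ih_1$, this forces $i\ge p$, and so
\[
w\ge(p+1)i-(p-1)-(p-1)^2>0.
\]
Suppose instead that $x=y^ih_0$, so that $i\ge0$. If $i>0$, write $i=i'p^n$ with $p\nmid i'$. In the first case of (B3), we have
\[
w\ge(p+1)i+(p-1)-(p-1)(A_n+2)=(p+1)(i'-1)p^n+2>0 .
\]
In the second case $i'\equiv1-p\pmod{p^2}$, so that $i'\ge p^2-p+1$. We then have
\[
w\ge(p+1)\bigl(i'-1-(p-1)^2\bigr)p^n+2>0 .
\]
These contradictions leave only $x=h_0$, with $j=1$ and $w=0$.
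\end{proof}

Recall that the mod $p$ Bockstein of $v_1$ is $h_0$, up to sign. For $w<0$ with $(p-1)\mid w$, the polar part of $\alpha_w$ is a unit multiple of $v_1^{w/(p-1)}/p^{\nu(w)+1}$. It is invariant under $G$, and its continuous Bockstein is a unit multiple of $h_0v_1^{w/(p-1)-1}$. Hence Lemma~\ref{lem:constants}(c) shows that
\begin{equation}\label{eq:eta}
\text{the polar part of $\eta$ is the restriction to $\Gamma$ of a unit multiple of $h_0/v_1$.}
\end{equation}
For $w<0$, let $\cA_w\subset N_w(\T)^G$ be the submodule generated by the polar part of $\alpha_w$. We put $\cA_w:=0$ if $(p-1)\nmid w$.

\begin{lemma}\label{lem:pure}
Let $w<0$, let $\cN:=N_w(\T)^{G^1}$, and let $\gamma\in G$. If $n\in\cN$ and $\gamma n-n\in\cA_w$, then $\gamma n=n$.
\end{lemma}

\begin{proof}
We may assume that $w=-(p-1)j$. Put $e:=\nu(j)$, and let $\alpha$ be the generator of $\cA_w$.

We claim that $\cA_w\cap p^{e+1}\cN=0$. Otherwise $p^e\alpha=p^{e+1}n_1$ for some $n_1\in\cN$. Then $n_2:=\alpha-pn_1$ is killed by $p^e$, and its continuous Bockstein is a unit multiple of $h_0v_1^{-j-1}$. The element $v_1^j$ is invariant modulo $p^{e+1}$. Therefore $v_1^jn_2$ lies in $N_0(\T)^{G^1}$, and its Bockstein is a unit multiple of $h_0/v_1\ne0$. This is impossible, since $N_0(\T)^{G^1}=0$ by Proposition~\ref{prop:local}(a).

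Now put $z:=\Nrd\gamma$. Then $\gamma^2\in zG^1$, so $\gamma^2$ acts on $\cN$ by the scalar $z^{\pm w}\equiv1\pmod{p^{e+1}}$. If $\gamma n=n+a$ with $a\in\cA_w$, then $2a=(\gamma^2-1)n$ lies in $p^{e+1}\cN$. Hence $a=0$.
\end{proof}

\section{Ihara's lemma on the Igusa curve}\label{sec:igusa}

We now prove the global vanishing statement, in the same range of weights as Proposition~\ref{prop:local}(b). The input is the following theorem of Ribet \cite[\S4]{Ribet}, which rests on work of Ihara. If $\ell\nmid L$, then the two degeneracy maps give an injection
\begin{equation}\label{eq:ribet}
H^1\bigl(X_1(L)(\mathbb C),\F_p\bigr)^{\oplus2}\ \hookrightarrow\ H^1\bigl(X(\Gamma_1(L)\cap\Gamma_0(\ell))(\mathbb C),\F_p\bigr).
\end{equation}
The use of Frobenius to compare coherent and \'etale versions of Ihara's lemma follows an idea of Diamond and Taylor \cite{DiamondTaylor}.

\begin{proposition}\label{prop:igusa}
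If $-(p-2)\le w\le0$, then $\cH^0(H_w(\F))=0$.
\end{proposition}

\begin{proof}
For $w=0$, we have $H_0(1,\F)=0$, because $X_0(1)$ has genus zero. So assume that $w<0$.

For $N\in\{1,\ell\}$, adjoin to $X_0(N)_\F$ a $(p-1)$-st root of $A$ in $\omega$, and let $I(N)$ be the coarse space of the resulting cover. This is the Igusa curve, which is smooth, proper and connected \cite[Ch.~12]{KM}. The decomposition
\[
H^1(I(N),\cO)=\bigoplus_{i=0}^{p-2}H_{-i}(N,\F)
\]
is the decomposition into eigenspaces for the diamond operators $\F_p^\times$. The maps $\pi_1$ and $\pi_2$ lift to $I(\ell)\to I(1)$. Thus $\cH^0(H_w(\F))$ is a finite dimensional subspace of $H^1(I(1),\cO)^{\oplus2}$, on which $\F_p^\times$ acts by a nontrivial character. It is stable under the absolute Frobenius. If it is nonzero, then it contains a nonzero element that is either killed or fixed by Frobenius.

\smallskip
\noindent
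\emph{Case 1: the element is killed by Frobenius.} The kernel of Frobenius on $H^1(\cO)$ is functorially the space of locally exact holomorphic differentials. We obtain nonzero holomorphic differentials $\xi,\xi'$ on $I(1)$ with $\pi_1^*\xi=\pi_2^*\xi'$. Let $m\ge1$ be the minimum of $1+\ord(\xi)$ over the cusps of $I(1)$, and define $m'$ in the same way for $\xi'$. At the cusps over $\infty$, the maps $\pi_1$ and $\pi_2$ have ramification indices $1$ and $\ell$. At the cusps over $0$, the indices are $\ell$ and $1$. Each of these two sets of cusps maps onto the cusps of $I(1)$ under either map. Therefore $m=\ell m'$ and $\ell m=m'$, which is impossible.

\smallskip
\noindent
\emph{Case 2: the element is fixed by Frobenius.} By Artin--Schreier theory, it lies in $H^1_{\text{\'et}}(I(1),\F_p)^{\oplus2}$. Let $Y(N)$ be the standard model over $\W[\zeta_p]$ of the coarse modular curve for $\Gamma_1(p)\cap\Gamma_0(N)$. Its special fiber is reduced, and it consists of two Igusa curves that cross at the supersingular points \cite[V.2]{DR}, \cite[Ch.~13]{KM}. The degeneracy maps extend to these models, and on the component $I(\ell)$ they agree with our lifts up to diamond operators.

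The diamond operators act trivially on the dual graph of the special fiber. Hence each nontrivial eigenspace of $H^1_{\text{\'et}}(I(N),\F_p)$ is canonically a direct summand of $H^1_{\text{\'et}}(Y(N)_\F,\F_p)$. The latter group injects into the cohomology of the geometric generic fiber, because specialization is surjective on fundamental groups \cite[Exp.~X]{SGA1}. These injections commute with the degeneracy maps. We obtain a nonzero element in the kernel of \eqref{e\q:ribet} for $L=p$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:inject}
If $-(p-2)\le w\le0$, then the map $\cH^1(O_w(\F))\to\cH^1(P_w(\F))$ is injective.
\end{corollary}

\begin{proof}
Suppose that the polar part of $g\in O_w(\ell,\F)$ is $d(a,b)$. By \eqref{eq:four}, the image of $(a,b)$ in $H_w(1,\F)^{\oplus2}$ is killed by $d$, and so it is zero. Hence $a$ and $b$ are the polar parts of some $\tilde a,\tilde b\in O_w(1,\F)$, and $g-d(\tilde a,\tilde b)$ lies in $M_w(\ell,\F)$. This space is zero if $w<0$. If $w=0$, it consists of constants, which are in the image of $d$.
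\end{proof}

\section{Proofs of the main results}\label{sec:proof}

The two vanishing statements combine as follows.

\begin{proposition}\label{prop:key}
Let $w\le0$, and let $c\in\cH^1(O_w(\F))$. Then the following are true.
\begin{enumerate}
\item[(a)] If the polar part of $c$ is zero, then $c=0$.
\item[(b)] Suppose that the polar part of $c$ is continuous. Then $c$ is a multiple of $A^{w/(p-1)}\eta$ if $(p-1)\mid w$, and $c=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by $A$ is bijective on $\cH^1(O_*(\F))$, and it preserves both hypotheses. So we may assume that $-(p-2)\le w\le0$. Then (a) is Corollary~\ref{cor:inject}. In (b), Proposition~\ref{prop:local}(b) and \eqref{eq:eta} show that the polar part of $c$ vanishes, after we subtract a multiple of $\eta$ when $w=0$. Now apply (a).
\end{proof}

\subsection{Cusp forms}
In this subsection $k\ge4$, and so $w=2-k<0$.

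\begin{proof}[Proof of Theorem~\ref{thm:ihara}]
Since $M_w=0$, the sequence \eqref{eq:four} gives an exact sequence
\begin{equation}\label{eq:les}
0\to\cH^0(O_w(R))\to\cH^0(P_w(R))\to\cH^0(H_w(R))\to\cH^1(O_w(R))\to\cH^1(P_w(R)).
\end{equation}
For $R=\F$, the last map is injective by Proposition~\ref{prop:key}(a). We claim that it is also injective for $R=\T$.

It suffices to consider a class $c$ in its kernel with $pc=0$. Such a class is the image of some $\bar c\in\cH^1(O_w(\F))$. The polar part of $\bar c$ vanishes in $\cH^1(P_w(\T))$, so it is a Bockstein, and hence it is continuous. By Proposition~\ref{prop:key}(b) and Lemma~\ref{lem:constants}(c), the class $\bar c$ is zero or a multiple of $\delta(\alpha_w)$. Therefore $c=0$.

Lemmas~\ref{lem:constants}, \ref{lem:duality} and \ref{lem:tree} now give
\begin{equation}\label{eq:Ck}
\Hom(C_k(\ell),\T)\ \cong\ \cH^0(H_w(\T))\ \cong\ N_w(\T)^{G^1}\big/\cA_w .
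\end{equation}
The right side does not involve $\ell$. The group $C_k(\ell)$ is finite, since the traces are rationally surjective on old forms, and so it is determined by this dual.

The $p$-torsion of \eqref{eq:Ck} is $\cH^0(H_w(\F))$. By \eqref{eq:les}, this is the quotient of $N_w(\F)^{G^1}$ by $\cH^0(O_w(\F))$. The latter space accounts for the pair with $i=0$ in Proposition~\ref{prop:local}(a). The remaining pairs have $i<0$, and replacing $i$ by $-i$ gives the stated count.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:raising}]
Put $t:=(\Tr,\Tr')$, and define $\iota\colon S_k(1)^{\oplus2}\to S_k(\ell)$ by $\iota(f,f')=f(q)+f'(q^\ell)$. By Lemma~\ref{lem:constants}(a), the map $\iota$ is injective modulo $p$. Hence its image is all of $S_k(\ell)^{\mathrm{old}}$. The kernel of $t$ is $S_k(\ell)^{\mathrm{new}}$, and so there is an exact sequence
\[
0\longrightarrow\Omega_k(\ell)\xrightarrow{\ t\ }\operatorname{coker}(t\iota)\longrightarrow C_k(\ell)\longrightarrow0,
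\qquad\text{where}\quad
t\iota=\begin{pmatrix}\ell+1&\ell^{1-k}T_\ell\\ T_\ell&\ell^{-1}(\ell+1)\end{pmatrix}.
\]
Taking determinants gives the formula. Finally, any pair $(i,j)$ in Theorem~\ref{thm:ihara} forces $k-2\ge2p$.
\end{proof}

\subsection{Automatic modularity}
For Theorem~\ref{thm:auto} we need a second source of continuous classes, and for this we use all of the primes $\ell$ together. Let $D^1\subset G^1$ be the group of elements of reduced norm one in $D$. A theorem of Margulis \cite{Margulis} (see \cite[Ch.~9]{PR}) asserts that every noncentral normal subgroup of $D^1$ is open in the topology induced from $G^1$.

\begin{lemma}\label{lem:margulis}
Let $w\in\Z$ be even, and let $F\in\F[[q]]$. Suppose that there is a $J$ with the following property: for every prime $\ell\ne p$, the pair $d(F,F)$ is the expansion of a form $g_\ell\in O_w(\ell,\F)$ with poles of order at most $J$. Then the polar part of each $g_\ell$ is a continuous class.
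\end{lemma}

\begin{proof}
Let $\widetilde O\subset\widetilde Q$ be the direct limits of the spaces of ordinary forms and of expansions at the cusps, in weight $w$ and over all levels prime to $p$. The group $\mathsf G:=\GL_2(\mathbb A^{p,\infty})$ acts on both by prime-to-$p$ isogenies. It preserves the subspace $\widetilde O_J$ of forms with poles of order at most $J$.

The series $F\in\widetilde Q$ is fixed by $\mathsf K:=\GL_2(\widehat\Z^{(p)})$. The hypothesis says that, for each $\ell$, its image in $\widetilde Q/\widetilde O_J$ is also fixed by an element of $\GL_2(\Q_\ell)$ that represents an $\ell$-isogeny. These elements generate $\mathsf G$ together with $\mathsf K$. Hence $\gamma\mapsto\gamma F-F$ is a cocycle on $\mathsf G$ with values in $\widetilde O_J$.

A full level structure on $E_0$ defines a point of the tower, and it embeds $D^1$ in $\mathsf G$ as a group that fixes this point. Taking polar parts there gives a cocycle
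\[
c\colon D^1\longrightarrow N_w(\F)[v_1^J].
\]
The restriction of $c$ to $\Gamma$ represents the polar part of $g_\ell$. Indeed, the translates of $F$ form a $\Gamma$-equivariant function from the vertices of the tree to $\widetilde Q$, and its coboundary is the function on edges formed by the translates of $g_\ell$. Thus both classes are obtained from $F\in H^0(\Gamma,\widetilde Q/\widetilde O_J)$ by applying the connecting map and then taking polar parts.

Choose an open normal subgroup $U\subset G^1$ that acts trivially on $N_w(\F)[v_1^J]$. On $D^1\cap U$ the cocycle $c$ is a homomorphism, and so it vanishes on the commutator subgroup. This is a noncentral normal subgroup of $D^1$, which is open by Margulis' theorem. Since $D^1$ is dense in $G^1$, the cocycle $c$ extends to a continuous cocycle on $G^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
The hypothesis says that $\ell^{-w}\pi_2^*F-\pi_1^*F\in M_w(\ell,\T)$ for every $\ell$. Applying $W_\ell$, this is equivalent to $d(F,F)\in M_w(\ell,\T)$. Some power of $p$ kills $F(q^\ell)-F(q)$, and hence some power of $p$ kills $F$. We must show that $F\in O_w(1,\T)$. The $q$-expansion principle then gives the conclusion over $\Z_p$.

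Suppose that $F\notin O_w(1,\T)$. After multiplying by a power of $p$, we may assume that $pF\in O_w(1,\T)$. This module is divisible, so we can write
\[
F=F_0+F_1/p,\qquad F_0\in O_w(1,\T),\qquad F_1\in\F[[q]]\smallsetminus O_w(1,\F).
\]
If $J$ is a sufficiently large power of $p$, then $E_{p-1}^JF_0$ has no poles, and multiplication by $E_{p-1}^J$ commutes with $d$ on $F_0$. Therefore $d(F_1,F_1)$ lies in $O_w(\ell,\F)$ and has poles of order at most $J$, for every $\ell$.

Dividing by a power of $A$ changes no expansion. After increasing $J$, we may therefore regard $F_1$ as having a weight $w'\le0$ with $w'\equiv w\pmod{p-1}$. Now fix a prime $\ell$ that generates $\Z_p^\times$ topologically. By Lemma~\ref{lem:margulis} and Proposition~\ref{prop:key}(b), there are $a,b\in O_{w'}(1,\F)$ and $\lambda\in\F$ with
\[
d(F_1-a,\,F_1-b)=\lambda\,A^{w'/(p-1)}\eta .
\]
The right side is read as zero if $(p-1)\nmid w'$.

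If $(p-1)\mid w'$, then by \eqref{eq:d} the left side has the same constant term at both cusps. The two constant terms of $\eta$ are different, by Lemma~\ref{lem:constants}(c) and the choice of $\ell$. Hence $\lambda=0$. In either case, Lemma~\ref{lem:constants}(a) shows that $F_1-a$ is a constant killed by $\ell^{w'}-1$. This constant is zero unless $(p-1)\mid w'$, and in that case it is a multiple of $A^{w'/(p-1)}$. Therefore $F_1$ is an ordinary form, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first express the dual of $\cD_k$ in terms of $G$-invariants, and we then quote their topological meaning.

Suppose that $k\le0$. By Lemma~\ref{lem:duality}, the module $\Hom(\cD_k,\T)$ consists of the classes $F\in Q_w(1,\T)/M_w(1,\T)$ with $d(F,F)=0$ for all $\ell$. The proof of Theorem~\ref{thm:auto} applies to coefficients in $\T$, so each such class lies in $O_w/M_w=P_w$. By Lemma~\ref{lem:tree}, these classes correspond to the $n\in N_w(\T)^{G^1}$ that are fixed by every $\gamma_\ell$. The $\gamma_\ell$ generate $G/G^1\cong\Z_p^\times$ topologically. Hence
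\begin{equation}\label{eq:pos}
\Hom(\cD_k,\T)\cong N_w(\T)^G\qquad(k\le0).
\end{equation}

Suppose that $k\ge4$, and let $\ell$ be a topological generator of $\Z_p^\times$. Since $p\ge5$, the degree $\ell+1$ of $\pi_2$ is prime to $p$, and so $\pi_2^*$ is injective on $H_w(1,\T)$. Thus a pair in $\cH^0(H_w(\T))$ is determined by its first entry. By \eqref{eq:Ck} and Lemma~\ref{lem:tree}, the pairs with equal entries correspond to the elements of $N_w(\T)^{G^1}/\cA_w$ that are fixed by $\gamma_\ell$. By Lemma~\ref{lem:pure}, these form the module $N_w(\T)^G/\cA_w$. Its elements satisfy $d(a,a)=0$ for every other prime as well. This proves (iii), and it gives
\begin{equation}\label{eq:neg}
\Hom(\cD_k,\T)\cong N_w(\T)^G/\cA_w\qquad(k\ge4).
\end{equation}

Let $M^n$ be the chromatic comodules of \cite{MRW}. Morava's change of rings theorem identifies $N_w(\T)^G$ with $H^{0,2w}(M^2)\otimes\W$. For $w\ne0$, the groups $H^{*,2w}(M^0)$ vanish, as do the groups $H^{s,2w}(M^1)$ with $s>0$. The chromatic spectral sequence for $L_2S$ therefore gives
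\[
E_2^{2,2w}=\operatorname{coker}\bigl(H^{0,2w}(M^1)\to H^{0,2w}(M^2)\bigr).
\]
The image of this map is zero for $w>0$, and it generates $\cA_w$ for $w<0$. By \cite[Thm.~6.1]{MRW}, the cokernel is the finite group displayed in (ii). Comparing with \eqref{eq:pos} and \eqref{eq:neg} proves (ii) and the first part of (i).

Finally, $E_2^{s,t}$ vanishes unless $s\le6$ and $(2p-2)\mid t$ (see \cite{Ravenel}). Since $2p-2\ge8$, the spectral sequence collapses. When $(p-1)\mid w$, the group $E_2^{2,2w}$ is the only one in the stem $2w-2$. \qed

\section{Examples}\label{sec:examples}

We conclude with cases that can be checked by hand.

\subsection{Weight $12$}
The equation $10=(p+1)i+(p-1)j$ has the single solution $(p,i,j)=(5,1,1)$. Thus $C_{12}$ is cyclic and nonzero for $p=5$, and it is zero for $p\ge7$. There are no newforms of weight $12$ and level $2$, and indeed
\[
\tau(2)^2-2^{10}\cdot3^2=-2^6\cdot3^3\cdot5 .
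\]
So $\#C_{12}=5$ at $p=5$. For $\ell=3$, we have $\tau(3)^2-3^{10}\cdot4^2=-2^7\cdot3^4\cdot5\cdot17$. Corollary~\ref{cor:raising} then predicts that $\Delta$ is congruent to the newform $q+78q^2-\cdots$ of level $3$ modulo $17$, but not modulo $5$. This agrees with $78-\tau(2)=2\cdot3\cdot17$.

\subsection{Weight $16$}
This example shows the role of the bound $j\le a_{\nu(i)}$. The cusp form of level one is $q+216q^2-3348q^3+\cdots$, and
\[
216^2-2^{14}\cdot3^2=-2^6\cdot3^2\cdot5^2\cdot7 .
\]
The equation $14=(p+1)i+(p-1)j$ has the solutions $(7,1,1)$ and $(5,1,2)$. The second is excluded because $a_0=1$. Hence the factor $7$ comes from $C_{16}$, while the factor $5^2$ comes from the congruence module. The newform of level $2$ is $q-128q^2+6252q^3+\cdots$, and
\[
6252+3348=2^7\cdot3\cdot5^2 .
\]

\subsection{Three homotopy groups at $p=5$}
For $k=-18$, the only pair in Theorem~\ref{thm:main}(ii) is $(1,1)$. So $\cD_{-18}\cong\Z/5$, and its dual is generated by $\beta_1$ in the stem $38$. The isomorphism is $h\mapsto\CT(h\Delta^2)\bmod5$, and $E_6/\Delta^2$ is a generator.

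For $k=-578$, the only pair is $(25,5)$, and it has $e=1$. So $\cD_{-578}\cong\Z/25$, and its dual is generated by $\beta_{25/5,2}$.

For $k=30$, the only pair is $(-1,1)$. So $\cD_{30}\cong\Z/5$ is dual to $\pi_{-58}L_2S$. The isomorphism sends a cusp form $h=\sum c(n)q^n$ to
\[
\CT(h\Delta^{-2})=c(2)+48\,c(1)\pmod5 .
\]

\end{document}
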